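\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uhl}{U^{\mathrm{HL}}}

\title{Analyzing Deep Bounds for the Permanent with\\ Row Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Harviainen, R\"oysk\"o, and Koivisto (NeurIPS~2021), which bounds the ratio of the depth-$d$ Huber--Law bound to the permanent of a random $(0,1)$-matrix of density $p$ whenever $p^2n\to\infty$. The original proof conditions on the number of $1$s and imports two moment estimates of Frieze and Jerrum for the conditioned model. We instead divide both terms of the ratio by the product of the row-sums. The rows stay independent, and the required moments take a few lines each. The resulting inequality holds for every $n$ and has a smaller constant in the base of the power.
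\end{abstract}

\section{Introduction}

For an $n\times n$ matrix $A=(a_{ij})$, the permanent is the sum
\[
	\per A := \sum_{\sigma}\prod_{i=1}^n a_{i\sigma(i)}
\]
over the permutations $\sigma$ of $N:=\{1,2,\ldots,n\}$. When the entries are nonnegative, it can be estimated with accuracy guarantees by rejection sampling \cite{Huber2006,Huber2008}. Such a sampler is built on an upper bound for the permanent, and the expected number of trials per accepted sample is the bound divided by the permanent.

Harviainen, R\"oysk\"o, and Koivisto \cite{HRK2021} tightened the bound of Huber and Law \cite{Huber2008} by treating the first $d$ columns exactly. Their main theorem (Theorem~\ref{thm:main} below) controls the resulting ratio for random $(0,1)$-matrices. The obstacle is that the permanent of such a matrix is not concentrated: at small density it is typically far below its mean. A classical remedy is to fix the total number of $1$s \cite{ONeil1970,Janson1994,Frieze1995}, and this is the route of the original proof, the only one we are aware of. The price is that the rows become dependent. That proof therefore quotes the first two conditional moments of the permanent from Frieze and Jerrum \cite[Eq.~(4) and Theorem~4]{Frieze1995}, passes back to the independent model by a median argument to handle the upper bound, and removes the conditioning by a Chernoff bound and a monotonicity argument.

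In this paper, we replace all of these steps by a normalization: we divide the bound and the permanent by the product of the row-sums. The ratio is unchanged, and its denominator becomes the permanent of a stochastic matrix with independent, identically distributed rows. The second moment of this permanent is a truncated exponential series, and the fact that each row sums to $1$ supplies exactly the cancellation needed for concentration. The only outside tools in the proof are Markov's inequality, Chebyshev's inequality, and Stirling's lower bound for the factorial.

Several ingredients have precedents. From the original proof \cite{HRK2021} we keep the plan of applying Markov's inequality to the numerator and Chebyshev's to the denominator, and our Lemma~\ref{lem:U} adapts its computation of the expected upper bound. Variances of permanents of matrices with independent exchangeable columns were studied by Rempa{\l}a and Weso{\l}owski \cite{Rempala2008}; the identity behind our Lemma~\ref{lem:V} is of this known type, and we derive it from scratch. Closest to that lemma is a result of Ganesan \cite{Ganesan2021}, who counts derangements to show that the permanent concentrates around $n!\,n^{-n}\prod_i r_i$ when the row-sums $r_i$ are prescribed. His theorem assumes $1/\min_i r_i-1/\max_i r_i=o(1/n)$, which typical binomial row-sums violate at densities between $n^{-1/2}$ and $n^{-1/3}$. Because we average over the row-sums instead of fixing them, their spread plays no role, and only the single number $\E[1/r_1]$ enters the calculation.

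\section{Deep bounds for the permanent}

We first recall the quantity to be analyzed. Huber and Law \cite{Huber2008} bound the permanent of a $(0,1)$-matrix by a product over its rows, in which a row with $x$ ones contributes the factor $h(x)/\e$. Here
\[
	h(0):=1\,,\qquad h(x):=x+\tfrac12\ln x+\e-1\quad\text{for } x\geq 1\,.
\]
Fix a depth $d$, let $J:=\{1,2,\ldots,d\}$, and let $x_i:=\sum_{j>d}a_{ij}$. Expanding the permanent along the columns in $J$ and applying the bound to each complementary submatrix gives the \emph{depth-$d$ Huber--Law bound} \cite{HRK2021},
\begin{equation}\label{eq:deep}
	\uhl_d(A):=\sum_{I\subseteq N,\ |I|=d}\per A_{IJ}\prod_{i\notin I}\frac{h(x_i)}{\e}\,,
\end{equation}
where $A_{IJ}$ is the submatrix with rows $I$ and columns $J$, and the empty matrix has permanent $1$.

\section{An analysis by row normalization}

Write $A\in\cB(n,p)$ for an $n\times n$ matrix of independent Bernoulli entries with mean $p$. We first state the theorem and an explicit version of it, and then prove both. Three short calculations (marked with a $\star$) are carried out in full in Appendix~\ref{app:proofs}.

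\subsection{Main results}

Our target is the following statement.

\begin{theorem}[{\cite[Theorem~2]{HRK2021}}]\label{thm:main}
Let $p=p(n)$ be such that $p^2n\to\infty$, fix $0<\delta<1$, and put $p_0:=p-n^{-1}\sqrt{2p\ln\delta^{-1}}$. If $n$ is large enough, then for every $0\leq d\leq n-p^{-1}$, a matrix $A\in\cB(n,p)$ satisfies
\begin{equation}\label{eq:main}
	\frac{\uhl_d(A)}{\per A}\leq\delta^{-1}\big(\pi(n-d)\big)^{-1/2}\big(\e^{2\e-1}(n-d)p_0\big)^{1/(2p_0)}
\end{equation}
with probability at least $1-2\delta$.
\end{theorem}

What our argument yields directly is a version with no asymptotic hypothesis.

\begin{theorem}\label{thm:explicit}
Let $0<p\leq1$, $\delta>0$, and $0\leq d\leq n-p^{-1}$. With probability at least $1-\delta-25/(p^2n)$, a matrix $A\in\cB(n,p)$ satisfies $\per A>0$ and
\begin{equation}\label{eq:explicit}
	\frac{\uhl_d(A)}{\per A}\leq\delta^{-1}\big(\pi(n-d)\big)^{-1/2}\big(\e^{2\e-2}(n-d)p\big)^{\lambda/2}\,,
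	\qquad \lambda:=\frac1p\Big(1+\frac{3}{np}\Big)\,.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:sharp}
For fixed $p$ and $d=0$, the ratio equals $(1+o(1))(2\pi n)^{-1/2}(\e^{2\e-2}np)^{1/(2p)}$ with probability tending to $1$ (Appendix~\ref{app:sharp}). In this case \eqref{eq:explicit} is thus asymptotically tight up to the factor $\sqrt2/\delta$, whereas \eqref{eq:main} loses a further factor of $\e^{1/(2p)}$.
\end{remark}

\begin{remark}
The running time bound of \cite[Theorem~3]{HRK2021} follows as well. For fixed accuracy and confidence, the Huber--Law sampler takes expected time $O\big(n^2\,\uhl_0(A)/\per A\big)$ \cite{Huber2008,HRK2021}. Fix $p$ and $\kappa>1/2$, and apply Theorem~\ref{thm:explicit} with $d=0$ and $\delta=n^{-(\kappa-1/2)/p}$. With probability tending to $1$ over $A$, the expected time is $O(n^{1.5+\kappa/p})$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:explicit}}

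Write $t:=n-d$ and $s:=p^2n$. We may assume $s\geq25$, as the claim is otherwise vacuous. Then $np\geq25$, so that $\lambda\leq1.12/p\leq0.05\,n$.

To be able to divide by the row-sums, replace every zero row of $A$ by a row of $1$s. This alters $A$ with probability at most $n\e^{-np}\leq n/(np)^2=1/s$, and from here on we work with the modified matrix. Its rows are still independent and identically distributed. Each row is also \emph{exchangeable}, meaning that permuting its entries does not change its distribution.

Let $r_i$ be the $i$th row-sum, and let $B$ be the matrix with entries $b_{ij}:=a_{ij}/r_i$. The entries in a row of $B$ are exchangeable and sum to $1$, whence $\E[b_{ij}]=1/n$. The ratio of interest equals $U/V$, where
\[
	U:=\frac{\uhl_d(A)}{r_1r_2\cdots r_n}\,,\qquad
	V:=\frac{\per A}{r_1r_2\cdots r_n}=\per B\,.
\]
By the independence of the rows, $\E[V]=n!/n^n=:\mu$.

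We need just one fact about the distribution of a row-sum, a standard binomial estimate.

\begin{lemma}[$\star$]\label{lem:r}
We have $n\,\E[1/r_1]\leq\lambda$.
\end{lemma}

For the denominator, we expand the square and use once more that the rows of $B$ sum to $1$.

\begin{lemma}[$\star$]\label{lem:V}
We have $\E[V^2]\leq\mu^2\exp\{\lambda^2/(n-\lambda)\}$.
\end{lemma}

For the numerator, we bound $h$ by its tangent at $tp$.

\begin{lemma}[$\star$]\label{lem:U}
We have $\E[U]\leq\mu\,(2\pi t)^{-1/2}(\e^{2\e-2}tp)^{\lambda/2}$.
\end{lemma}

Since $\lambda^2/(n-\lambda)\leq1.12^2/(0.95\,s)\leq1.5/s$, Lemma~\ref{lem:V} shows that the variance of $V/\mu$ is at most $\e^{1.5/s}-1\leq2/s$. Chebyshev's and Markov's inequalities now give
\[
	\Pr\big(V<\mu/\sqrt2\,\big)\leq\frac{2/s}{(1-1/\sqrt2)^2}\leq\frac{24}{s}
	\qquad\text{and}\qquad
	\Pr\big(U>\E[U]/\delta\big)\leq\delta\,.
\]
Outside these two events, $V>0$ and $U/V\leq\sqrt2\,\E[U]/(\delta\mu)$, which by Lemma~\ref{lem:U} implies \eqref{eq:explicit}. Adding the probability that $A$ was altered, the total failure probability is at most $\delta+25/s$. \qed

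\subsection{Proof of Theorem~\ref{thm:main}}

As $p^2n\to\infty$, we have $np\to\infty$ and $p_0/p\to1$. So for all large $n$,
\[
	25/(p^2n)\leq\delta\,,\qquad(\e^{2\e-2}np)^{3/(np)}\leq2\,,\qquad 2p\leq\e\,p_0\,,
\]
and none of these conditions involves $d$. By the first, \eqref{eq:explicit} holds with probability at least $1-2\delta$. Put $y:=\e^{2\e-2}(n-d)p\geq1$. By the other two conditions and $p_0\leq p$,
\[
	y^{\lambda/2}=\big(y\cdot y^{3/(np)}\big)^{1/(2p)}\leq(2y)^{1/(2p)}\leq\big(\e^{2\e-1}(n-d)p_0\big)^{1/(2p_0)}\,.
\]
Hence \eqref{eq:explicit} implies \eqref{eq:main}. \qed

\section{Concluding remarks}

When $p^2n\to\infty$, the product of the row-sums accounts for the fluctuation of the permanent up to a factor of $1+o(1)$. Unlike conditioning on the number of $1$s, dividing by this product preserves the independence of the rows, and so one model serves for both the permanent and its deep upper bound. The variance estimate is the only place where the full strength of the density assumption is used. It would be interesting to have an equally short analysis for sparser matrices.

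\begin{thebibliography}{9}

\bibitem{Frieze1995}
A.~Frieze and M.~Jerrum.
An analysis of a Monte Carlo algorithm for estimating the permanent.
\emph{Combinatorica}, 15(1):67--83, 1995.

\bibitem{Ganesan2021}
G.~Ganesan.
Law of large numbers for permanents of random constrained matrices.
arXiv:2112.05627, 2021.

\bibitem{HRK2021}
J.~Harviainen, A.~R\"oysk\"o, and M.~Koivisto.
Approximating the permanent with deep rejection sampling.
In \emph{Advances in Neural Information Processing Systems 34}, 2021. arXiv:2108.07359.

\bibitem{Huber2006}
M.~Huber.
Exact sampling from perfect matchings of dense regular bipartite graphs.
\emph{Algorithmica}, 44(3):183--193, 2006.

\bibitem{Huber2008}
M.~Huber and J.~Law.
Fast approximation of the permanent for very dense problems.
In \emph{Proceedings of the 19th ACM--SIAM Symposium on Discrete Algorithms}, pages 681--689, 2008.

\bibitem{Janson1994}
S.~Janson.
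The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph.
\emph{Combinatorics, Probability and Computing}, 3(1):97--126, 1994.

\bibitem{ONeil1970}
P.~E.~O'Neil.
Asymptotics in random $(0,1)$-matrices.
\emph{Proceedings of the American Mathematical Society}, 25:39--45, 1970.

\bibitem{Rempala2008}
G.~A.~Rempa{\l}a and J.~Weso{\l}owski.
\emph{Symmetric Functionals on Random Matrices and Random Matchings Problems}.
Springer, 2008.

\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:r}}

Let $Z$ be the first row-sum before the modification, a binomial variable with parameters $n$ and $p$. Then
\[
	\frac1{r_1}\leq\frac1{Z+1}+\frac3{(Z+1)(Z+2)}\,.
\]
For $Z=0$ this is clear, and for $Z=r_1\geq1$ it reads $(Z+1)(Z+2)\leq Z(Z+5)$, which holds. Now take expectations and use, for $k=1,2$,
\[
	\E\Big[\frac1{(Z+1)\cdots(Z+k)}\Big]
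	=\frac{p^{-k}}{(n+1)\cdots(n+k)}\sum_{z=0}^n\binom{n+k}{z+k}p^{z+k}(1-p)^{n-z}
	\leq\frac1{(np)^k}\,.
\]

\subsection{Proof of Lemma~\ref{lem:V}}

Let $\alpha:=n^2\,\E[b_{11}^2]$, $\beta:=n^2\,\E[b_{11}b_{12}]\geq0$, and $c:=\alpha-\beta$. Taking expectations in $\sum_jb_{1j}^2=1/r_1$ and in $\sum_jb_{11}b_{1j}=b_{11}$ gives, by exchangeability,
\[
	\alpha=n\,\E[1/r_1]\in[1,\lambda]\qquad\text{and}\qquad\alpha+(n-1)\beta=n\,.
\]
Thus $\beta\leq1\leq\alpha$, so $0\leq c\leq\lambda$, and $\beta=1-c/n>0$. By the independence of the rows,
\[
	\E[V^2]=\sum_{\sigma,\tau}\prod_{i=1}^n\E[b_{i\sigma(i)}b_{i\tau(i)}]
	=n^{-2n}\sum_{\sigma,\tau}\prod_{i=1}^n\big(\beta+c\cdot\mathbf{1}\{\sigma(i)=\tau(i)\}\big)\,.
\]
Multiply out the last product. For any given set of $k$ rows, exactly $n!\,(n-k)!$ pairs of permutations $(\sigma,\tau)$ agree on all of those rows. Therefore
\[
	\frac{\E[V^2]}{\mu^2}
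	=\sum_{k=0}^n\binom nk\frac{(n-k)!}{n!}\,c^k\beta^{n-k}
	=\beta^n\sum_{k=0}^n\frac{(c/\beta)^k}{k!}
	\leq\e^{-c}\,\e^{c/\beta}
	=\exp\Big\{\frac{c^2}{n-c}\Big\}\,,
\]
and the claim follows from $0\leq c\leq\lambda<n$.

\subsection{Proof of Lemma~\ref{lem:U}}

Divide \eqref{eq:deep} by $r_1r_2\cdots r_n$ and write $\eta:=\E[h(x_1)/r_1]$. As the rows are independent and $\E[b_{ij}]=1/n$,
\begin{equation}\label{eq:EU}
	\E[U]=\sum_{|I|=d}\E[\per B_{IJ}]\,\Big(\frac{\eta}{\e}\Big)^t
	=\binom nd\frac{d!}{n^d}\Big(\frac{\eta}{\e}\Big)^t
	=\mu\cdot\frac{t^t\e^{-t}}{t!}\cdot\Big(\frac{n\eta}{t}\Big)^t\,.
\end{equation}
Let $L:=\e-1+\frac12\ln(tp)$. Since $tp\geq1$, we have $L-\frac12>1$. For every integer $x\geq0$,
\[
	h(x)\leq x+\frac{x}{2tp}+L-\frac12\,.
\]
For $x=0$ this was just noted, and for $x\geq1$ it is the inequality $\ln u\leq u-1$ at $u=x/(tp)$. Set $x=x_1$, divide by $r_1$, and take expectations. Using $\E[x_1/r_1]=\sum_{j>d}\E[b_{1j}]=t/n$, Lemma~\ref{lem:r}, and $1/p\leq\lambda$, we get
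\[
	n\eta\leq t+\frac1{2p}+\lambda\Big(L-\frac12\Big)\leq t+\lambda L\,.
\]
Hence $(n\eta/t)^t\leq\e^{\lambda L}=(\e^{2\e-2}tp)^{\lambda/2}$. Inserting this and Stirling's bound $t!\geq\sqrt{2\pi t}\;t^t\e^{-t}$ into \eqref{eq:EU} proves the lemma.

\subsection{Argument for Remark~\ref{rem:sharp}}\label{app:sharp}

This argument is not needed for the theorems. Let $p$ be fixed and $d=0$, so that $x_i=r_i$. By Hoeffding's inequality and a union bound, with probability tending to $1$ the matrix is unaltered and $|r_i-np|\leq n^{2/3}$ for all $i$. In that case
\[
	\ln U=-n+\sum_{i=1}^n\ln\Big(1+\frac{\ln(\e^{2\e-2}r_i)}{2r_i}\Big)
	=-n+\frac{\ln(\e^{2\e-2}np)}{2p}+O\big(n^{-1/3}\ln n\big)\,.
\]
By Lemma~\ref{lem:V} and Chebyshev's inequality, $V/\mu\to1$ in probability. The claim follows because $\mu=(1+o(1))\sqrt{2\pi n}\;\e^{-n}$.

\end{document}
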